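\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\tord}{\widetilde{\mathcal{O}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Resonances generated by a crossing]
{An Elementary Proof of the Asymptotics of Resonances Generated by a Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higuchi showed that two weakly coupled semiclassical Schr\"odinger operators on the line, both non-trapping, have resonances of width $T^{-1}h\log(1/h)$ when their classical trajectories cross and form a cycle of period $T$. We prove this theorem without microlocal analysis. Green's formula turns the outgoing conditions into two boundary conditions next to the crossing, and the resonances become the zeros of a $2\times2$ determinant. The proof also gives a one-to-one correspondence with the pseudo-resonances and a power saving in the error.
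\end{abstract}

\maketitle

\section{Introduction}

For a scalar semiclassical Schr\"odinger operator, resonances close to the real axis come from classical trapping (see \cite{DyZw}). A non-trapping energy has a fixed resonance-free neighbourhood in the analytic setting of Helffer and Sj\"ostrand \cite{HeSj}. For smooth potentials that are analytic near infinity, Martinez \cite{Ma} excluded resonances down to any multiple of $h\log(1/h)$.

For a system, a wave can pass from one classical trajectory to another where they cross. Fujii\'e, Martinez and Watanabe \cite{FMW1,FMW3} computed the resulting widths when one of the two trajectories is trapped. Higuchi considered two non-trapping trajectories that together form a cycle. He found a resonance-free region \cite{Hi1}, and then located a string of resonances along its edge \cite{Hi2}. That proof rests on microlocal normal forms at the crossings, on Maslov theory, on propagation of singularities, and on the resolvent and test function arguments of Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ}. The connection formula at a crossing has since received other proofs and generalizations \cite{AFH,HLT}. These replace the local step, but the global microlocal argument is still needed to pass to resonances.

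Here we prove the theorem of \cite{Hi2} directly from the differential equation. We use the contraction principle, Gronwall's inequality, the asymptotics of the Airy function, one-dimensional stationary phase and Rouch\'e's theorem, and no result of the papers just cited. The obstacle to such a proof is that WKB solutions grow like large powers of $1/h$ when $\im E$ is of order $h\log(1/h)$, so that errors of size $\ord(h)$ cannot be neglected. We avoid it by cutting the line at $x=\pm1/\log(1/h)$. Between the cuts the WKB solutions are bounded, and first order perturbation theory is enough. Outside, we never compute the outgoing solutions. We only bound them by some power of $1/h$ and pair them with approximate solutions.

Several ingredients are borrowed. A determinant of outgoing solutions is used for such systems in \cite{FMW1,FMW3}, at depth $\ord(h)$. Gannot and Wunsch \cite[Section~3]{GaWu} take Wronskians of polynomially bounded solutions with WKB solutions in a logarithmic region, for a scalar operator. The pointwise energy in Lemma~\ref{lem:bound} is of the kind used by Datchev and Shapiro \cite{DaSh}, and the ansatz in Lemma~\ref{lem:wkb} is that of Langer and Olver \cite[Chapter~11]{Ol}. Proposition~\ref{prop:cross} is a version, for exact solutions, of the connection formula of \cite{FMW3,AFH,HLT}. We prove it by a near-identity change of unknown in the manner of Harris and Lutz \cite{HaLu}.

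\section{Statement of the result}

The operator acts on $L^2(\R;\C^2)$ and is given by
\[
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad
P_j=-h^2\partial_x^2+V_j,\qquad W=r_0+r_1h\partial_x,
\]
so that $W^*=r_0-hr_1'-r_1h\partial_x$. The functions $V_1,V_2,r_0,r_1$ are smooth and real on $\R$. We fix $E_0>0$ and a set
$\Sigma=\{|\im x|<(\tan\theta_0)|\re x|,\ |\re x|>R_0\}$, with $0<\theta_0<\pi/2$ and $R_0>0$. The hypotheses are those of \cite{Hi2}.

\medskip\noindent
\textbf{(A1)} Each $V_j$ has a bounded holomorphic extension to $\Sigma$, with limits $v_j^\pm$ as $\re x\to\pm\infty$. These satisfy $v_1^-<E_0<v_1^+$ and $v_2^+<E_0<v_2^-$. The function $q_j:=V_j-E_0$ has only one real zero $x_j$. This zero is simple, and $V_j$ is analytic near it.

\medskip\noindent
\textbf{(A2)} The two potentials agree only at $x=0$, where they vanish, and $\nu:=V_1'(0)-V_2'(0)>0$.

\medskip\noindent
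\textbf{(A3)} The coefficients $r_0,r_1$ have bounded holomorphic extensions to $\Sigma$, and $W_0:=r_0(0)+ir_1(0)\sqrt{E_0}$ is not zero.

\medskip
In particular $x_2<0<x_1$. Put $\ell=\log(1/h)$. For fixed $r,M>0$, we are interested in the rectangle
\[
R_h(M)=E_0+[-rh\ell,rh\ell]+i[-Mh\ell,0].
\]
We work in its neighbourhood $\Omega=\{|E-E_0|<(r+M+1)h\ell,\ \im E<h\}$.

Every solution of $(P-E)u=0$ on $\R$ extends holomorphically to $\Sigma$. It is \emph{outgoing at $\pm\infty$} if it is of class $H^2$ near infinity on the half-line $\pm e^{i\theta}\R_+$. Here $M'h\ell\le\theta<\theta_0$ with $M'$ large, and we shall see that the choice of $\theta$ does not matter. The \emph{resonances} in $\Omega$ are the eigenvalues of the analytically distorted operator $P_\theta$. In other words, they are the energies for which some non-zero solution is outgoing at both ends.

For $E$ near $E_0$, let $x_j(E)$ be the zero of $V_j-E$ near $x_j$, and set
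\[
S_1(E)=2\int_0^{x_1(E)}\sqrt{E-V_1}\,dx,\qquad
S_2(E)=2\int_{x_2(E)}^0\sqrt{E-V_2}\,dx,\qquad t_j=S_j'(E_0)>0.
\]
The $S_j$ are holomorphic, and real for real $E$. The curves $\{\xi^2+V_1=E_0,\ x\ge0\}$ and $\{\xi^2+V_2=E_0,\ x\le0\}$ form a cycle, with action $S=S_1+S_2$ and period $T=t_1+t_2$. The \emph{pseudo-resonances} are the roots in $\Omega$ of $C_0(E;h)=1$, where
\begin{equation}\label{eq:C0}
C_0(E;h)=\frac{i\pi hW_0^2}{\nu\sqrt{E_0}}\,e^{iS(E)/h}.
\end{equation}
Taking logarithms and expanding $S$ at $E_0$, we see that they form a string across $\Omega$, with spacing $2\pi h/T+o(h)$ and with
\begin{equation}\label{eq:width}
\im E=-T^{-1}h\log(1/h)+\ord(h),
\end{equation}
provided $M>T^{-1}$.

\begin{thm}\label{thm}
Assume \textup{\textbf{(A1)}--\textbf{(A3)}}, and fix $r>0$ and $M>T^{-1}$. Put $\kappa=\min(t_1,t_2)/T$ and $\varepsilon_h=h^{1+\kappa}\ell^{C}=o(h)$, with $C$ a large constant. For all small $h$, the rectangle $R_h(M)$ contains resonances of $P$. Each pseudo-resonance in $R_h(M)$ is within $\varepsilon_h$ of exactly one resonance, and each resonance in $R_h(M)$ is within $\varepsilon_h$ of exactly one pseudo-resonance.
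\end{thm}

This is \cite[Th\'eor\`eme~1]{Hi2}, with uniqueness and a rate added. Two differences from the statement in arXiv:2108.03420 need a comment.

First, $C_0$ is printed there with $W_0$ in place of $W_0^2$. The square is necessary. Conjugation by $\diag(1,-1)$ changes $W$ into $-W$ and preserves the resonances, whereas the roots of the printed equation would move by half their spacing.

Second, the nearby point is said there to lie in $R_h(M)$ as well. By \eqref{eq:width}, this follows from Theorem~\ref{thm} unless the given point is within $\varepsilon_h$ of a vertical side. In that case we allow the nearby point to fall just outside. The statement in \cite{Hi2} has to be read in the same way, since its proof only places that point in a disc, which may overlap the side.

\section{Proof of Theorem \ref{thm}}

All estimates are uniform for $E\in\Omega$ and small $h$. We write $\tord(h^s)$ for $\ord(h^s\ell^C)$ with some constant $C$. A \emph{symbol} on a path is a function of $x$, depending on $E$ and $h$, whose derivatives $d^n/dx^n$ along the path are continuous and $\tord(1)$ for each $n\ge0$. For $u=(u_1,u_2)$ we put $U_j=(u_j,hu_j')$ and $U=(U_1,U_2)$. We also set
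\[
\delta=1/\ell,\qquad \vartheta=\theta_0/2,\qquad \mu_j=ie^{-iS_j(E)/h}.
\]
Since $\im S_j(E)=t_j\im E+\ord(h^2\ell^2)$, we have
\begin{equation}\label{eq:mu}
|\mu_j|\asymp e^{t_j\im E/h}=\ord(1).
\end{equation}

The scalar WKB functions are
\[
e_j^\pm=k_j^{-1/2}e^{\pm i\phi_j/h},\qquad k_j=\sqrt{E-V_j},\qquad \phi_j(x)=\int_0^xk_j.
\]
With $\sigma_j=k_j^{1/2}(k_j^{-1/2})''$, they satisfy
\begin{equation}\label{eq:e}
h^2(e_j^\pm)''=(V_j-E+h^2\sigma_j)e_j^\pm,\qquad e_j^-\,h(e_j^+)'-e_j^+\,h(e_j^-)'=2i.
\end{equation}
On $[-\delta,\delta]$ we have $\im\phi_j=\ord(h\ell\delta)=\ord(h)$, so $e_j^\pm$ and $h(e_j^\pm)'$ are bounded. On this interval we define the amplitudes $a=(a_j^\pm)$ of a solution $u$ by
\[
u_j=a_j^+e_j^++a_j^-e_j^-,\qquad u_j'=a_j^+(e_j^+)'+a_j^-(e_j^-)'.
\]
Then $|a|\asymp|U|$. We group the amplitudes into two column vectors,
\[
X=(a_1^-,a_2^+),\qquad Y=(a_1^+,a_2^-).
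\]
Proposition~\ref{prop:bc} will express the outgoing conditions as relations between $X$ and $Y$ at $\pm\delta$. Proposition~\ref{prop:cross} will connect $-\delta$ to $\delta$. We start with a rough bound.

\begin{lemma}\label{lem:bound}
The solutions outgoing at $+\infty$ form a two-dimensional space $\cL_+$, with a basis holomorphic in $E\in\Omega$. For each sufficiently large fixed $R$, there is $C$ such that
\begin{equation}\label{eq:bound}
\int_\delta^R|U|^2dx+\sup_{t\ge0}|U(R+te^{i\vartheta})|^2\le h^{-C}|U(\delta)|^2,\qquad u\in\cL_+.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Near infinity.} This step is the usual construction of a stable subspace (see \cite{Co}). Write the equation as $hU'=AU$. As $\re x\to+\infty$ in a sector narrower than $\Sigma$,
\[
A=A_\infty+\ord(h\ell)+o(1),\qquad
A_\infty=\bigoplus_{j=1,2}\begin{pmatrix}0&1\\v_j^+-E_0&0\end{pmatrix}.
\]
On the half-line $x=R+hte^{i\theta}$, $t\ge0$, the equation becomes $dU/dt=(\Lambda+N(t))U$ with $\Lambda=e^{i\theta}A_\infty$. The number $\lambda=\theta^{-1}\sup|N|$ is as small as we wish if $\theta\ge M'h\ell$ with $M'$ large, and if $R$ is large in terms of $\theta$.

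Let $\Pi$ be the spectral projection of $\Lambda$ for its two eigenvalues with negative real part, namely $-e^{i\theta}(v_1^+-E_0)^{1/2}$ and $ie^{i\theta}(E_0-v_2^+)^{1/2}$. Put $G(t)=e^{t\Lambda}\Pi$ for $t>0$ and $G(t)=e^{t\Lambda}(\Pi-I)$ for $t<0$. Then $|G(t)|\le Ce^{-c\theta|t|}$, and a bounded function $U$ is a solution if and only if
\[
U(t)=e^{t\Lambda}y+\int_0^\infty G(t-s)N(s)U(s)\,ds\quad\text{for some }y\in\Ran\Pi.
\]
The integral operator has norm $\ord(\lambda)$ for the supremum norm, with or without the weight $e^{c\theta t/2}$. So the bounded solutions form a plane, parametrized by $y$ holomorphically in $E$. They decay exponentially, and
\begin{equation}\label{eq:stable}
\sup_{t\ge0}|U(t)-e^{t\Lambda}y|=\ord(\lambda)|y|.
\end{equation}
For fixed $h$, Gronwall's inequality and the boundedness of $A$ show that exponential decay on one half-line persists on all half-lines of nearby direction, whatever their origin. The plane is therefore locally constant in $\theta$. Hence it does not depend on $\theta$, and it is $\cL_+$.

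From now on $\theta=\vartheta$, so that $R>x_1$ can be chosen independent of $h$. For real $x$, set
\[
F_j=|hu_j'|^2+(|q_j|+h)|u_j|^2,\qquad H=F_2-\re(\overline{u_1}\,hu_1').
\]
On $\Ran\Pi$ we have $hu_1'=-(v_1^+-E_0)^{1/2}u_1$. So the form $H(R)$ is positive definite on $\Ran\Pi$, uniformly in $R$. For small $\lambda$, \eqref{eq:stable} gives
\begin{equation}\label{eq:HR}
H(R)\ge c\,\sup_{t\ge0}|U(R+te^{i\vartheta})|^2,\qquad u\in\cL_+.
\end{equation}

\emph{From $\delta$ to $x_*:=x_1+h^{2/3}$.} On $[\delta,R]$ the equation gives $h^2u_j''=q_ju_j+\ord(h\ell)|U|$. With $q_j^+=\max(q_j,0)$, it follows that, almost everywhere,
\begin{equation}\label{eq:F}
F_j'=4h^{-1}q_j^+\re(\overline{u_j}\,hu_j')+\ord\bigl(|u_j|^2+\ell\,|hu_j'|\,|U|\bigr).
\end{equation}
Here $q_2^+=0$. Put $F=F_1+F_2$ and $d=|x-x_1|+h$. Then $|U|^2\le CF/d$, and so
\[
F'\le C\bigl(h^{-1}(q_1^+)^{1/2}+d^{-1}+\ell d^{-1/2}\bigr)F.
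\]
The integral of the bracket over $[\delta,x_*]$ is $\ord(\ell)$. By Gronwall's inequality, $|U|\le h^{-C}|U(\delta)|$ on $[\delta,x_*]$.

\emph{From $x_*$ to $R$.} Here $q_1\ge ch^{2/3}$, so
\[
\bigl(\re(\overline{u_1}\,hu_1')\bigr)'=h^{-1}\bigl(|hu_1'|^2+q_1|u_1|^2\bigr)+\ord(\ell)|U|^2\ge ch^{-1/3}|U_1|^2-C\ell|U|^2.
\]
Together with \eqref{eq:F} for $j=2$, this gives $H'+|U|^2\le C\ell|U|^2-ch^{-1/3}|U_1|^2$. Now $|U|^2\le C(H+|U_1|^2)$ and $\ell\ll h^{-1/3}$. Hence $H'+|U|^2\le C_1\ell H$ for some constant $C_1$. We multiply by $e^{C_1\ell(R-x)}\ge1$ and integrate:
\[
H(R)+\int_{x_*}^R|U|^2dx\le e^{C_1\ell(R-x_*)}H(x_*)\le h^{-C}|U(\delta)|^2.
\]
With \eqref{eq:HR}, this proves \eqref{eq:bound}.
\end{proof}

Next we construct two approximate solutions, one on $\gamma_1=[\delta,R]$ and one on the broken line $\gamma_2=[\delta,R]\cup[R,R+e^{i\vartheta}]$. We take $R$ so large that $V_1\ne V_2$ and $\im(e^{i\vartheta}k_2)\ge c>0$ on the last segment.

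\begin{lemma}\label{lem:wkb}
For $j=1,2$ and every $n$, there is a smooth function $w^j:\gamma_j\to\C^2$ with $(P-E)w^j=\ord(h^n)$ on $\gamma_j$, such that $w^j$ and $h(w^j)'$ are $\ord(h^n)$ at the far end of $\gamma_j$. At $x=\delta$,
\begin{equation}\label{eq:w}
w^1=(e_1^-+\mu_1e_1^+,\,0)+\tord(h),\qquad w^2=(0,\,e_2^+)+\tord(h),
\end{equation}
and the same holds with $h\partial_x$ applied to $w^j$ and to the $e_j^\pm$.
\end{lemma}

\begin{proof}
\emph{The leading term.} We first find a scalar function $\psi$ on $\gamma_j$ with
\begin{equation}\label{eq:psi}
h^2\psi''=\tilde q\,\psi,\qquad \tilde q=V_j-E+h^2\sigma,\qquad\sigma\text{ a symbol},
\end{equation}
such that $(\psi,h\psi')$ is $\ord(h^{-C})$ on $\gamma_j$, is $\ord(e^{-c/h})$ at the far end, and agrees at $\delta$ with the $j$-th component in \eqref{eq:w}. For $j=2$, the function $\psi=e_2^+$ has these properties.

For $j=1$ we use Langer's variable $\rho=\bigl(\frac32\int_{x_1(E)}^x\sqrt{V_1-E}\bigr)^{2/3}$. We take the determination that is holomorphic near $x_1$, and real and increasing when $E=E_0$. It is smooth in $(x,E)$ for $x\in[0,R]$ and $E$ near $E_0$, with $\rho'\neq0$ and $\rho(\rho')^2=V_1-E$. Hence
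\[
\psi=2\sqrt\pi\,e^{i\pi/4-iS_1/(2h)}\,h^{-1/6}(\rho')^{-1/2}\Ai(h^{-2/3}\rho)
\]
satisfies \eqref{eq:psi} with $\sigma=(\rho')^{1/2}((\rho')^{-1/2})''$. We recall from \cite[Chapter~11]{Ol} that
\begin{align*}
|\Ai(z)|+|\Ai'(z)|&\le C(1+|z|)^{1/4}e^{-\frac23\re z^{3/2}},&&|\arg z|\le\pi,\\
2\sqrt\pi\,z^{1/4}\Ai(-z)&=\sum_\pm e^{\pm i(\frac23z^{3/2}-\frac\pi4)}\bigl(1+\ord(|z|^{-3/2})\bigr),&&|\arg z|\le\pi/3,\ z\to\infty,
\end{align*}
and that the second formula may be differentiated. Since $\rho=\rho|_{E=E_0}+\ord(h\ell)$, the first formula gives the two bounds on $(\psi,h\psi')$. Near $x=0$ we have $\frac23(-\rho)^{3/2}=S_1/2-\phi_1$. So the second gives $\psi=e_1^-+\mu_1e_1^++\ord(h)$ at $\delta$, and likewise for $h\psi'$.

\emph{The corrections.} Let $\cM$ be the set of functions $\alpha\psi+\beta h\psi'$, where $\alpha,\beta$ are symbols on $\gamma_j$. It is stable under $h\partial_x$, $W$ and $W^*$, because
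\[
h(\alpha\psi+\beta h\psi')'=(h\alpha'+\tilde q\beta)\psi+(\alpha+h\beta')h\psi'.
\]
We apply this formula twice. Since $(\tilde q-q_j)/h$ is a symbol, we get
\begin{equation}\label{eq:transport}
(P_j-E)(\alpha\psi+\beta h\psi')\in-h\bigl[(2q_j\beta'+q_j'\beta)\psi+2\alpha'\,h\psi'\bigr]+h^2\cM.
\end{equation}
For any symbol $f$, each of the equations $2\alpha'=f$ and $2q_j\beta'+q_j'\beta=f$ is solved by a symbol. This is clear for the first. For the second, if $j=2$, take $\beta=\frac12q_2^{-1/2}\int_\delta^xq_2^{-1/2}f$. If $j=1$, write $q_1=(x-x_1)g^2$ with $g$ smooth and positive, and take
\[
\beta(x)=\frac1{g(x)}\int_0^1(f/g)\bigl(x_1+s^2(x-x_1)\bigr)\,ds.
\]
Let $\hat\jmath=3-j$ be the other index. By \textbf{(A2)} we have $|V_1-V_2|\ge c/\ell$ on $\gamma_j$, so $(V_{\hat\jmath}-V_j)^{-1}$ is a symbol. Thus, for every $m\in\cM$, \eqref{eq:transport} gives
\begin{equation}\label{eq:solve}
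(P_{\hat\jmath}-E)\frac{m}{V_{\hat\jmath}-V_j}\in m+h\cM,\qquad
(P_j-E)\tilde m\in hm+h^2\cM\ \text{ for some }\tilde m\in\cM.
\end{equation}

Say that $w$ has order $p$ if the components $\hat\jmath$ and $j$ of $(P-E)w$ lie in $h^p\cM$ and $h^{p+1}\cM$ respectively. The function with $w_j=\psi$ and $w_{\hat\jmath}=0$ has order $1$. Suppose that $w$ has order $p$. By the first relation in \eqref{eq:solve}, we can add an element of $h^p\cM$ to $w_{\hat\jmath}$ so that both components of $(P-E)w$ lie in $h^{p+1}\cM$. By the second, we can then add an element of $h^p\cM$ to $w_j$ so that $w$ has order $p+1$.

All these corrections lie in $h\cM$. Every element of $\cM$ is $\tord(1)$ at $\delta$, exponentially small at the far end, and $\tord(h^{-C})$ on $\gamma_j$ with one fixed $C$. So it suffices to stop at some $p>n+C$.
\end{proof}

\begin{proposition}\label{prop:bc}
A solution is outgoing at $\pm\infty$ if and only if $Y(\pm\delta)=Z_\pm X(\pm\delta)$, where the matrices $Z_\pm$ are holomorphic in $E\in\Omega$ and
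\[
Z_+=\diag(\mu_1,0)+\tord(h),\qquad Z_-=\diag(0,\mu_2)+\tord(h).
\]
\end{proposition}

\begin{proof}
Write $u\cdot w=u_1w_1+u_2w_2$. Green's formula for $P$ is
\[
h[u,w]'=w\cdot(P-E)u-u\cdot(P-E)w,\qquad
[u,w]:=u\cdot hw'-w\cdot hu'+hr_1(u_2w_1-u_1w_2).
\]
Take $u\in\cL_+$ and $w=w^j$, and integrate along $\gamma_j$. The exponent in \eqref{eq:bound} does not depend on $n$. For large $n$ we therefore get $[u,w^j](\delta)=\ord(h)|U(\delta)|$. By \eqref{eq:e} and \eqref{eq:w}, these two relations read
\[
a_1^+-\mu_1a_1^-=\tord(h)|a|,\qquad a_2^-=\tord(h)|a|\qquad\text{at }x=\delta.
\]
As $\mu_1$ is bounded, they imply $|a(\delta)|\le C|X(\delta)|$. So $u\mapsto X(\delta)$ is injective on the plane $\cL_+$, and hence is a bijection onto $\C^2$. This defines $Z_+$ and gives its asymptotics. It is holomorphic because $\cL_+$ has a holomorphic basis.

For the other end, substitute $(u_1,u_2)(x)\mapsto(u_2,u_1)(-x)$. The new system has the same form, with $V_1,V_2,r_0,r_1$ replaced by the values of $V_2,V_1,r_0-hr_1',r_1$ at $-x$. The term $hr_1'$ affects none of the estimates above. The substitution exchanges $a_1^\pm$ with $a_2^\mp$, and $\mu_1$ with $\mu_2$. This gives $Z_-$.
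\end{proof}

\begin{proposition}\label{prop:cross}
The amplitudes of a solution at $\pm\delta$ are related by a matrix holomorphic in $E\in\Omega$, namely
\[
\begin{pmatrix}X\\Y\end{pmatrix}(\delta)=
\left[\begin{pmatrix}I&\bar\tau J\\ \tau J&I\end{pmatrix}+\tord(h)\right]
\begin{pmatrix}X\\Y\end{pmatrix}(-\delta),
\]
where
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\tau=e^{-i\pi/4}\,W_0\left(\frac{\pi h}{\nu\sqrt{E_0}}\right)^{1/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:e} and variation of constants,
\[
(a_1^\pm)'=\pm\frac{e_1^\mp}{2i}\,(Wu_2-h\sigma_1u_1),\qquad
(a_2^\pm)'=\pm\frac{e_2^\mp}{2i}\,(W^*u_1-h\sigma_2u_2).
\]
This is a system $a'=(B+\ord(h))a$ on $[-\delta,\delta]$, holomorphic in $E$. For signs $s,s'$, the non-zero entries of $B$ are
\[
B_{1s,2s'}=\frac s{2i}(r_0+s'ir_1k_2)\,e_1^{-s}e_2^{s'},\qquad
B_{2s,1s'}=\frac s{2i}(r_0-s'ir_1k_1)\,e_2^{-s}e_1^{s'}.
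\]
Let $\phi_j^0$ denote $\phi_j$ at $E=E_0$. Then $(\phi_j-\phi_j^0)/h$ is a bounded symbol on $[-\delta,\delta]$. So each entry has the form $be^{i\Phi/h}$, with a symbol $b$ and a real phase $\Phi$. If $s\ne s'$, then $\Phi=\pm(\phi_1^0+\phi_2^0)$ has no critical point. If $s=s'$, then $\Phi=\pm(\phi_2^0-\phi_1^0)$, with $\Phi'(0)=0$ and $\Phi''(0)=\pm\nu/(2\sqrt{E_0})$. In all cases $|\Phi'|\ge c|x|$.

Let $Q$ be the matrix with entries $hbe^{i\Phi/h}/(i\Phi'+\sqrt h)$. The entries of $B-Q'$ are
\[
\left(\frac{\sqrt h\,b-hb'}{i\Phi'+\sqrt h}+\frac{ihb\,\Phi''}{(i\Phi'+\sqrt h)^2}\right)e^{i\Phi/h}.
\]
Since $|i\Phi'+\sqrt h|\ge c(|x|+\sqrt h)$, we have
\[
\|Q\|_{L^\infty}+\|B-Q'\|_{L^1}=\tord(h^{1/2}),\qquad \|Q\|_{L^1}+|Q(\pm\delta)|=\tord(h).
\]
The function $\tilde a=(I-Q)a$ solves $\tilde a'=\tilde B\tilde a$, where $\tilde B=(B-Q'-QB+\ord(h))(I-Q)^{-1}$. This matrix differs from $B-Q'$ by $\tord(h)$ in $L^1$. In particular $\|\tilde B\|_{L^1}^2=\tord(h)$, and this bounds the Picard series for $\tilde a$ beyond its first order term. Returning to $a$, we obtain
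\[
a(\delta)=\Bigl(I+\int_{-\delta}^\delta B\,dx+\tord(h)\Bigr)a(-\delta).
\]

The entries with $s\ne s'$ have integral $\tord(h)$, by one integration by parts. For $s=s'$, write $b=b(0)+\Phi'\tilde b$ with a symbol $\tilde b$. Integration by parts shows that the second term contributes $\tord(h)$. It also shows that, in the first term, $[-\delta,\delta]$ may be replaced by a small fixed interval at a cost $\ord(h/\delta)$. Stationary phase then gives
\[
\int_{-\delta}^\delta be^{i\Phi/h}dx=b(0)\,e^{\pm i\pi/4}\bigl(4\pi h\sqrt{E_0}/\nu\bigr)^{1/2}+\tord(h),
\]
with the sign of $\Phi''(0)$. For $B_{1+,2+}$ this sign is positive and $b(0)=W_0/(2i\sqrt{E_0})+\tord(h)$, so the integral is $\tau+\tord(h)$. In the same way $B_{2-,1-}$, $B_{1-,2-}$ and $B_{2+,1+}$ give $-\tau$, $\bar\tau$ and $-\bar\tau$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm}]
By Proposition~\ref{prop:bc}, the solutions outgoing at $-\infty$ are parametrized by $X(-\delta)\in\C^2$. For such a solution, Proposition~\ref{prop:cross} gives $Y(\delta)-Z_+X(\delta)=\cN X(-\delta)$, where $\cN$ is holomorphic in $\Omega$ and
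\[
\cN=\tau J+Z_--Z_+(I+\bar\tau JZ_-)+\tord(h)
=\begin{pmatrix}-\mu_1&\tau-\bar\tau\mu_1\mu_2\\-\tau&\mu_2\end{pmatrix}+\tord(h).
\]
The resonances in $\Omega$ are exactly the zeros of $\det\cN$. Since $|\tau|\asymp h^{1/2}$ and $\mu_j=\ord(1)$,
\[
\det\cN=\tau^2-\mu_1\mu_2+\tord(h)\bigl(|\mu_1|+|\mu_2|+h^{1/2}\bigr).
\]
By \eqref{eq:C0} we have $C_0=\tau^2/(\mu_1\mu_2)$. So the holomorphic function $\Delta=-\det\cN/(\mu_1\mu_2)$ satisfies
\[
\Delta=1-C_0+\tord(h)\bigl(|\mu_1|^{-1}+|\mu_2|^{-1}\bigr)+\tord(h^{1/2})|C_0|.
\]
The factors $|\mu_j|^{-1}$ may be large. But each accounts for only part of the cycle, and \eqref{eq:mu} gives
\[
h|\mu_j|^{-1}\asymp h|\mu_1\mu_2|^{-t_j/T}\asymp h^{1-t_j/T}|C_0|^{t_j/T}\le h^\kappa(1+|C_0|).
\]
As $\kappa\le1/2$, there is a number $\eta=h^\kappa\ell^C$ such that, on all of $\Omega$,
\begin{equation}\label{eq:final}
|\Delta-(1-C_0)|\le\eta\,(1+|C_0|).
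\end{equation}

Write $C_0=e^z$, where $z-iS(E)/h$ does not depend on $E$. Since $S'(E_0)=T\neq0$, the function $z$ is a holomorphic coordinate near $E_0$, with $|z(E)-z(E')|\asymp|E-E'|/h$. The pseudo-resonances are the points of $\Omega$ where $z\in2\pi i\Z$. Consider the discs $D_n=\{|z-2\pi in|\le5\eta\}$, $n\in\Z$. In the variable $E$ they have diameter $\ord(h\eta)$, and their mutual distances are at least $ch$. Those that meet $R_h(M)$ lie in $\Omega$.

At a zero of $\Delta$, \eqref{eq:final} gives $|1-e^z|\le3\eta$. So every resonance in $\Omega$ lies in some $D_n$. On $\partial D_n$ we have $|1-e^z|\ge4\eta>\eta(1+|e^z|)$. By \eqref{eq:final} and Rouch\'e's theorem, each $D_n\subset\Omega$ contains exactly one resonance. This proves both directions of the correspondence. Finally, by \eqref{eq:width} and $M>T^{-1}$, the disc around a pseudo-resonance with real part $E_0+\ord(h)$ lies in $R_h(M)$. Hence $R_h(M)$ contains resonances.
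\end{proof}

\end{document}
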